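# On the undecidability of pebble minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least number of pebbles needed to compute a polyregular function. Bojańczyk proved that the degree of growth of such a function is computable, and that it gives no upper bound on the number of pebbles. We prove that the number of pebbles is not computable, with the widest possible gap above five: for every $\ell\ge 6$, no algorithm distinguishes the $\ell$-pebble transducers that need only five pebbles from those that need all $\ell$. This holds already for output size $\Theta(n^5)$ and binary alphabets. In particular, membership in level $k$ of the pebble hierarchy is undecidable for every $k\ge5$.

## 1 Introduction

A polyregular function is a string-to-string function computed by a pebble transducer, which is a finite-state machine that keeps a bounded stack of pointers into its input. Two examples are

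$$\underbrace{123\mapsto 1\,12\,123}_{\text{prefixes}}\qquad\qquad \underbrace{w_1\#\cdots\#w_n\mapsto (w_1\#)^n\cdots(w_n\#)^n}_{\text{inner squaring}}.$$

The same functions are defined by MSO interpretations [3]. This gives three measures for a polyregular function $f$.

- **The degree of growth** is the least $k$ such that inputs of length $n$ have outputs of length $O(n^k)$.
- **The dimension** is the least $k$ such that an MSO interpretation for $f$ represents output positions by $k$-tuples of input positions.
- **The pebble number**, written $\mathrm{peb}(f)$, is the least $k$ such that a $k$-pebble transducer computes $f$. The head counts as a pebble.

Bojańczyk [2] proved that the first two measures are equal and computable, and that the third is unbounded even on functions of quadratic growth. For instance, both examples above are quadratic, but the second needs three pebbles. This refuted a characterization claimed in [13]. It left open whether the pebble number can be computed by other means, a problem stated explicitly in [6, Section 1].

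We answer this question in the negative. The results, stated in Section 2, are the following.

- For all $5\le k<\ell$, it is undecidable whether an $\ell$-pebble transducer has an equivalent $k$-pebble transducer. When one exists, its size has no computable bound.
- The pebble number cannot be approximated: for every $\ell\ge6$, pebble number $5$ is recursively inseparable from pebble number $\ell$.

Level 1 of the pebble hierarchy is decidable [2]. Levels 2, 3 and 4 are not covered by our proof.

The proof has two parts. In Section 3, we design functions that force a transducer to solve a scheduling problem, although the output does not reveal which schedule was used. In Section 4, we give a scheduling problem in which a cheap schedule becomes available if a counter machine accepts.

Both results of [2] have been developed further. The equality of growth and dimension has been extended to set interpretations on trees [10] and to countable chains [17]. Kiefer, Nguyễn and Pradic [12] simplified the pebble lower bound and extended it to output languages of compositions of macro tree transducers. The pebble number does agree with the degree of growth for unary output [5], and within the restricted models of marble [7], comparison-free [16, 6] and last-pebble transducers [6]. In these cases it is computable.

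We use two ideas from earlier work. The expensive schedule in Section 4 traverses the alternating product of trees from [2], and Claim 4.5 is a variant of the pigeonhole argument given there. Section 3 exploits the fact that functions which count tuples become polynomials under pumping, with restrictions on the signs of their coefficients. This has been studied by Karhumäki [11], by Colcombet, Douéneau-Tabot and Lopez [4], and by Lopez [14]. We prove the versions that we need.

## 2 Minimizing the number of pebbles

We assume familiarity with MSO on strings, and with its effective equivalence to recognition by finite monoids.

**Pebble transducers.** A $k$-pebble transducer [9] is a deterministic machine whose *configuration* consists of a state and a stack of between $1$ and $k$ input positions, called pebbles. The size of the stack is the *height* of the configuration, and the topmost pebble is the *head*.

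The machine starts with one pebble on the first position. It can test the labels under the pebbles, whether two pebbles coincide, and whether a pebble is at an end of the input. In one step it outputs at most one letter and changes its state. It may also move the head to a neighbouring position, push a pebble onto the first position, pop the head, or stop. The output for the empty input is specified separately.

Unless stated otherwise, transducers are *total*, i.e. they stop on every input. The configurations in a run are then distinct, and $c\le d$ means that $c$ occurs no later than $d$. We use two standard facts.

- **(F1)** One may allow MSO tests on the input and current stack, and jumps of the head to an MSO definable position. These can be effectively eliminated without adding pebbles. See [8] for one pebble, and [2, Section 3 and the appendix on equivalent models] for the general case.
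- **(F2)** Reachability between configurations is effectively MSO definable [1, Lemma 2.3]. This also holds with the features in (F1): by downward induction on the height, one takes transitive closures of MSO relations on pairs (state, position), with the lower pebbles as parameters.

**Counter machines.** A two-counter machine has an initial state and two halting states, *accept* and *reject*. Every other state has an instruction. The instruction either increments a counter and goes to a given state, or branches on whether a counter is zero, decrementing it if it is not. Both counters start at zero. By alternating between two copies of the non-halting states, we may assume that no instruction leads from a state to itself.

These machines simulate Turing machines [15]. Hence the accepting and the rejecting machines are *recursively inseparable*: no decidable set contains all of the former and none of the latter.

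**Theorem 2.1.** *Given $\ell\ge6$ and a two-counter machine $M$, one can compute an $\ell$-pebble transducer whose function $f$ has growth rate $\Theta(n^5)$ and satisfies*

$$M\text{ accepts}\ \Rightarrow\ \mathrm{peb}(f)=5,\qquad\qquad M\text{ rejects}\ \Rightarrow\ \mathrm{peb}(f)=\ell .$$

Here the growth rate is the maximal output length for inputs of length at most $n$.

**Corollary 2.2.** *Let $5\le k<\ell$.*

1. *It is undecidable whether a given $\ell$-pebble transducer of growth rate $\Theta(n^5)$ has an equivalent $k$-pebble transducer.*
2. *For every $g:\mathbb N\to\mathbb N$, no algorithm inputs a pebble transducer for a function $f$ and returns a number between $\mathrm{peb}(f)$ and $g(\mathrm{peb}(f))$.*
3. *For $\ell$-pebble transducers that have an equivalent $k$-pebble transducer, the least size of the latter is not bounded by any computable function of the size of the former.*

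An algorithm for item 1 would separate accepting from rejecting machines. So would an algorithm for item 2, used with a value of $\ell$ above $g(5)$. Item 3 is proved at the end of Section 4.

**Remark.** The alphabets can be made binary. Encode letters by bit strings of fixed length, and return the empty string on inputs that are not codes. The growth rate is preserved. A transducer for either function simulates one for the other with the same pebbles, keeping offsets within codes in its state. By [5], the output alphabet cannot be made unary.

## 3 Functions with a hidden schedule

We begin with an informal description. Suppose that the input has three blocks $p,q,r$, of lengths $n_p,n_q,n_r$. A transducer visits all pairs of positions from different blocks, in an order of its choice. If it has visited a fraction $\lambda_{pq}$ of the pairs from $p\times q$, and likewise for the other blocks, then the number of visited pairs is

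$$t=\lambda_{pq}n_pn_q+\lambda_{pr}n_pn_r+\lambda_{qr}n_qn_r.$$

After each pair, we ask it to print in unary the number $(n_p+n_q-n_r)\,t$, plus a padding polynomial that does not use the monomial $n_pn_qn_r$. The resulting output does not depend on the order of the visits. However, the coefficient of $n_pn_qn_r$ in the printed number is

$$\lambda_{pr}+\lambda_{qr}-\lambda_{pq}.$$

A transducer cannot erase its output, so this coefficient should be nonnegative. Therefore work on $p\times q$ cannot begin before work on $p\times r$ or $q\times r$. This section makes the idea precise.

### 3.1 Scheduling systems

**Definition 3.1.** A *scheduling system* over an alphabet $\Sigma$ consists of two MSO formulas, which define in every string over $\Sigma$:

- a set of *jobs*, which are unordered pairs $pq$ of distinct positions;
- a set of *rules*, which are triples $(p,q,r)$ such that $pq$ is a job and the label of $r$ differs from the labels of $p$ and $q$.

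We write such a rule as $pq\Leftarrow pr\vee qr$. Its *premises* are those of the pairs $pr,qr$ that are jobs. We require that some string has a job.

Let $\bullet$ be a fresh letter. An *input* is a nonempty concatenation of *blocks* from $\Sigma\bullet^*$. Its *outline* is obtained by deleting the letters $\bullet$. We identify a position $p$ of the outline with its block, and write $n_p$ for the length of that block.

The *tasks* of a job $pq$ are the $n_pn_q$ unordered pairs consisting of a position in block $p$ and a position in block $q$. An enumeration of all tasks, without repetitions, is *legal* if every rule $pq\Leftarrow pr\vee qr$ has a premise whose tasks all precede those of $pq$.

A *$j$-pebble scheduler* is a $j$-pebble transducer without output, possibly using (F1), in which some states are distinguished. On every input, the two topmost pebbles of the successive distinguished configurations must form a legal enumeration of the tasks.

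**The function of a system.** Let $\gamma\in\Sigma$. For an input position $x$, let $\beta_\gamma(x)=-1$ if the block of $x$ has label $\gamma$, and let $\beta_\gamma(x)=1$ otherwise. Let $\alpha_\gamma(x,y,z)=0$ if the blocks of $x,y,z$ form, in some order, a rule $(p,q,r)$ where $r$ has label $\gamma$. Otherwise let $\alpha_\gamma(x,y,z)=3$.

Summing over all positions and all ordered triples of positions, define

$$A_\gamma=\sum_{x,y,z}\alpha_\gamma(x,y,z),\qquad B_\gamma=\sum_x\beta_\gamma(x),\qquad R_\gamma(t)=A_\gamma+6B_\gamma t.$$

Let $P$ be the number of tasks, and fix an order on $\Sigma$. The *function of the system* maps the input to

$$W_0\,\#\,W_1\,\#\cdots\#\,W_P,\qquad\text{where}\quad W_t=\prod_{\gamma\in\Sigma}\gamma^{R_\gamma(t)}.$$

The strings $W_t$ are called *segments*. Strings that are empty or begin with $\bullet$ are mapped to the empty string. The definition does not refer to any scheduler, but a scheduler ensures that the exponents are nonnegative.

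**Lemma 3.2.** *Suppose that a system has a $j$-pebble scheduler. Then $R_\gamma(t)\ge 3n_p^3$ for every $\gamma$, every block $p$ and every $0\le t\le P$. The function of the system has growth rate $\Theta(n^5)$, and one can construct a $(j+3)$-pebble transducer for it.*

*Proof.* Let $T(x,y)$ be $1$ if $\{x,y\}$ is among the first $t$ tasks of the scheduler, and $0$ otherwise. Define the weight of a triple of positions by

$$\omega(x,y,z)=\alpha_\gamma(x,y,z)+\beta_\gamma(z)T(x,y)+\beta_\gamma(y)T(x,z)+\beta_\gamma(x)T(y,z).$$

Since $\sum_{x,y}T(x,y)=2t$, the weights sum to $R_\gamma(t)$.

Every weight belongs to $\{0,\ldots,6\}$. This is clear when $\alpha_\gamma(x,y,z)=3$. Otherwise, by symmetry, we may assume that $x,y,z$ lie in the blocks $p,q,r$ of a rule, with $r$ labelled $\gamma$. Then

$$\omega(x,y,z)=T(x,z)+T(y,z)-T(x,y),$$

which is nonnegative because the enumeration is legal.

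Triples within one block have weight $3$. Hence $3n_p^3\le R_\gamma(t)\le 6n^3$ on inputs of length $n$. As $P\le n^2$, the growth rate is $O(n^5)$. Fixing an outline with a job $pq$ and increasing $n_p=n_q$ gives the matching lower bound.

The transducer first prints $W_0$ and then simulates the scheduler. At the $t$-th distinguished configuration, it prints $\#W_t$. To print $\gamma^{R_\gamma(t)}$, it runs three additional pebbles through all triples, and outputs $\omega(x,y,z)$ letters for each. By (F2), the relation $T$ is MSO definable from the current configuration of the scheduler. The weight can therefore be found using (F1). ∎

### 3.2 Recovering a schedule

An arbitrary transducer for this function need not be built from a scheduler. Nevertheless, a weak form of schedule can always be read from its run.

**Definition 3.3.** Fix a scheduling system. A *timetable* for a $k$-pebble transducer consists of a number $N$ and an MSO definable function $\mathrm{time}$. On every input whose blocks all have length at least $N$, this function maps each job to a configuration of the run, so that:

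- **(T1)** every rule $pq\Leftarrow pr\vee qr$ has a premise $e$ with $\mathrm{time}(e)\le\mathrm{time}(pq)$;
- **(T2)** jobs with no block in common have different times;
- **(T3)** every configuration $\mathrm{time}(e)$ has height at most $k-4$.

**Lemma 3.4 (Timetable Lemma).** *Given a system that has a scheduler, and a $k$-pebble transducer, one can compute a number $N$ and MSO formulas with the following property. If the transducer computes the function of the system, then they define a timetable for it.*

The proof is in the appendix. We now use the lemma to prove Theorem 2.1.

## 4 Proof of Theorem 2.1

Fix $M$ and $\ell$, and let $h=\ell-4\ge2$. We construct a system with one special job that unlocks all remaining work. There are two ways to reach this job. One is a walk through two trees, which is always possible but needs many pebbles. The other retraces the computation of $M$.

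### 4.1 The scheduling system

An outline is *well formed* if it has the shape

$$X\;Y\;U\;V\;\kappa_1\kappa_2\kappa_3\kappa_4\kappa_5,$$

where the four *zones* $X,Y,U,V$ are as described below. The zones use disjoint alphabets, and $\kappa_1,\ldots,\kappa_5$ are five further letters, which we identify with their positions. Being well formed is a regular property. Other outlines have no jobs and no rules.

Every pair of distinct positions from the same zone is a job, called a *side job*.

**The walk.** The zones $X$ and $Y$ are ordered trees written with brackets. Each node has a *level*. The root of $X$ has level $-1$, the root of $Y$ has level $0$, and the children of a node of level $i$ have level $i+2$. The leaves are exactly the nodes of levels $h-1$ and $h$. Each level has its own opening and closing letter. We write $a^<$ and $a^>$ for the two brackets of a node $a$.

For nodes $a,b$ of levels $i-1,i$, consider the following procedure. We say that this call has *depth* $i$.

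> $\mathrm{walk}(a,b)$:
> 1. Visit the pair $a^<b^<$.
> 2. For each child $a'$ of $a$, from left to right, call $\mathrm{walk}(b,a')$.
> 3. Visit the pairs $a^>b^<$, $a^>b^>$ and $a^<b^>$, in this order.

*The walk* is the sequence of pairs visited by $\mathrm{walk}(\text{root of }X,\text{root of }Y)$. For $i\ge1$, the call $\mathrm{walk}(a,b)$ is made only by $\mathrm{walk}(\text{parent of }b,a)$. By induction, each pair of nodes of levels $i-1,i$ is called exactly once, so the walk has no repetitions.

Its pairs are jobs, called *walk jobs*. We denote the last one by $x_0y_0$, with $x_0$ in $X$.

Each step of the walk goes from a pair $qr$ to a pair $pq$, where $p$ and $r$ belong to the same zone and have different labels. For every such step we add the rule

$$pq\Leftarrow pr\vee qr.$$

Thus a walk job waits for its predecessor or for a side job. The steps are MSO definable, since they only refer to first children, next siblings, parents and matching brackets.

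**The counters.** The zone $U$ is a nonempty sequence of copies of a fixed string, which has one letter for each state of $M$. Let $U(i,s)$ be the position for state $s$ in copy $i$, counting from zero. The zone $V$ and its positions $V(j,s)$ are defined in the same way. Every pair with one position in $U$ and one in $V$ is a job, called a *counter job*.

We define a partial, MSO definable successor function on counter jobs. For a non-halting state $s$, it is given by

$$U(i,s)\,V(j,s)\ \longmapsto\ U(i',s')\,V(j,s),$$

$$U(i,s')\,V(j,s)\ \longmapsto\ U(i,s')\,V(j',s')\qquad\text{for }s'\ne s.$$

In the first line, $s'$ and $i'$ are the state and the first counter after one step of $M$ from $(s,i,j)$. In the second line, $j'$ is the second counter after the instruction of $s$, which depends only on $s$ and $j$. The successor is undefined in all other cases, and also when the required position does not exist.

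Let $u_0v_0$ be the pair $U(0,s_0)V(0,s_0)$, where $s_0$ is the initial state. Its iterated successors follow the computation of $M$, two steps per instruction, for as long as the counters fit in the zones.

Taking the successor replaces one position by a differently labelled position of the same zone. Whenever $pq$ has successor $qr$, we add the rule

$$pq\Leftarrow pr\vee qr.$$

Thus a counter job waits for its *successor* or for a side job. A counter job $pq$ is *rejecting* if both its positions carry the state *reject*. For each such job we add the rule $pq\Leftarrow p\kappa_5\vee q\kappa_5$.

**The lock.** The remaining rules are listed below, and their left-hand sides are declared to be jobs. There are no other jobs.

$$\begin{array}{lll}
\text{exit from the walk:}&\kappa_1x_0\Leftarrow x_0y_0,&\kappa_1\kappa_3\Leftarrow\kappa_1x_0,\\
\text{exit from the counters:}&\kappa_2u_0\Leftarrow u_0v_0,&\kappa_2\kappa_3\Leftarrow\kappa_2u_0,\\
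\text{the special job:}&\kappa_1\kappa_2\Leftarrow\kappa_1\kappa_3\vee\kappa_2\kappa_3,\\
\text{unlocking:}&\kappa_1\kappa_4\Leftarrow\kappa_1\kappa_2,&\kappa_4\kappa_5\Leftarrow\kappa_1\kappa_4,\\
&p\kappa_5\Leftarrow\kappa_4\kappa_5,&pp'\Leftarrow p\kappa_5\vee p'\kappa_5.
\end{array}$$

Here $p$ ranges over the positions of the four zones, and $pp'$ ranges over side jobs. When only one premise is shown, the third side of the triangle is not a job. The omitted pairs are $\kappa_1y_0$, $\kappa_3x_0$, $\kappa_2v_0$, $\kappa_3u_0$, $\kappa_2\kappa_4$, $\kappa_1\kappa_5$ and $p\kappa_4$. All rules satisfy the label condition of Definition 3.1.

Let $f$ be the function of this system.

### 4.2 Upper bounds

A *phase* enumerates all tasks of an MSO definable set of jobs. It needs two pebbles, which run through all pairs $x<y$ of positions. The *unlocking sequence* consists of five phases:

$$\kappa_1\kappa_2,\qquad\kappa_1\kappa_4,\qquad\kappa_4\kappa_5,\qquad\text{all jobs }p\kappa_5\text{ with }p\text{ in a zone},\qquad\text{all side jobs}.$$

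It is legal once $\kappa_1\kappa_3$ or $\kappa_2\kappa_3$ has been completed. After it, every rule for a walk job or a counter job has a completed premise.

**Lemma 4.1.** *For every $M$, one can construct an $(h+1)$-pebble scheduler.*

*Proof.* Execute the walk jobs in the order of the walk. Then execute

$$\kappa_1x_0,\quad\kappa_1\kappa_3,\quad\text{the unlocking sequence},\quad\text{all counter jobs},\quad\kappa_2u_0,\quad\kappa_2\kappa_3.$$

This is legal, and only the walk needs more than two pebbles.

In a call of depth $i$, pebbles $1,\ldots,i$ mark the second arguments of the active calls of depths $1,\ldots,i$. Since the roots are definable, this determines all arguments of the active calls. If $i<h$, two more pebbles enumerate the tasks of each visited job, for a total of at most $h+1$.

A call $\mathrm{walk}(a,b)$ of depth $h$ makes no further calls. For each of its four jobs, pebble $h$ itself runs through the block $b^<$ or $b^>$, while pebble $h+1$ runs through the block $a^<$ or $a^>$. The node $b$ is not forgotten, because pebble $h$ remains in one of its two blocks. ∎

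**Lemma 4.2.** *If $M$ accepts, then there is a two-pebble scheduler.*

*Proof.* Suppose that $M$ accepts after $\theta$ steps. In every well-formed outline, the sequence $e_0=u_0v_0,e_1,e_2,\ldots$ of iterated successors ends after at most $2\theta$ steps. It either reaches the accepting state or runs out of space. Its jobs are distinct and none is rejecting, so its last job has no rule.

For each fixed $i$, the job $e_i$ is MSO definable. For $i=2\theta,\ldots,0$, use one phase to execute $e_i$, if it exists. Then execute

$$\kappa_2u_0,\quad\kappa_2\kappa_3,\quad\text{the unlocking sequence},\quad\text{all remaining counter and walk jobs},\quad\kappa_1x_0,\quad\kappa_1\kappa_3.$$

This is legal, and the number of phases does not depend on the input. ∎

By Lemma 3.2, the function $f$ has growth rate $\Theta(n^5)$, and we can construct a transducer for it with $h+4=\ell$ pebbles. If $M$ accepts, then five pebbles suffice. Fewer do not, because a $k$-pebble transducer has $O(n^k)$ configurations.

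### 4.3 The lower bound

Together with the Timetable Lemma, the next lemma completes the proof of Theorem 2.1.

**Lemma 4.3.** *If $M$ rejects and some $k$-pebble transducer has a timetable, then $k\ge h+4$.*

*Proof.* We consider inputs with a well-formed outline, in which all blocks have length at least $N$, and in which $U$ and $V$ are long enough for the entire computation of $M$.

**Claim 4.4.** *On such inputs, $\mathrm{time}$ is nondecreasing along the walk.*

*Proof.* Let $\tau=\mathrm{time}(\kappa_1\kappa_2)$, and call a job *early* if its time is strictly before $\tau$. By (T1) for the unlocking rules, neither the jobs $p\kappa_5$ nor the side jobs are early.

Suppose that $\mathrm{time}(\kappa_2\kappa_3)\le\tau$. Then $\mathrm{time}(u_0v_0)\le\tau$ by (T1), and so $u_0v_0$ is early by (T2). The successor of an early counter job is early, since the other premise of its rule is a side job. Following the computation of $M$, we reach an early rejecting job. Neither of its premises is early, which contradicts (T1).

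The rule for $\kappa_1\kappa_2$ therefore gives $\mathrm{time}(\kappa_1\kappa_3)\le\tau$. By (T1) and (T2), the last walk job $x_0y_0$ is early. If a walk job is early and has a predecessor, then the premise supplied by (T1) must be that predecessor. The claim follows by backward induction along the walk. ∎

Choose the trees so that every non-leaf node has $m^2$ children, for a number $m$ specified below. Divide these children into $m$ *groups* of $m$ consecutive nodes.

Let $1\le i\le h$, let $b$ be a node of level $i-1$, and let $G$ be a group of level $i$. The calls $\mathrm{walk}(b,g)$ for $g\in G$ form a contiguous part of the walk. If $e$ and $e'$ are its first and last jobs, define

$$I(b,G)=\{c:\ \mathrm{time}(e)\le c<\mathrm{time}(e')\}.$$

Every call visits two disjoint jobs. By Claim 4.4 and (T2), this interval is nonempty, and so it contains $\mathrm{time}(e)$.

The jobs $e,e'$ are determined by $b^<$ and the two outer brackets of $G$. Mark these three positions in the input, together with the pebbles of $c$, recording the state at the head. The property $c\in I(b,G)$ is then a regular property of marked strings, which does not depend on $m$. Take a finite monoid recognizing it, and let $m$ be more than twice its size.

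**Claim 4.5.** *For each $i\in\{1,\ldots,h\}$, there are $b$ of level $i-1$ and $G$ of level $i$ such that all configurations in $I(b,G)$ have height at least $i$.*

*Proof.* For $i=1$, any choice works. Suppose that $b,G$ work for some $i<h$. Since only the head can move, all configurations in $I(b,G)$ have the same bottom $i-1$ pebbles.

Consider the $m^2$ intervals $I(g,H)$, where $g\in G$ and $H$ is a group of children of $b$. By Claim 4.4, they are pairwise disjoint and contained in $I(b,G)$. If one of them contains no configuration of height exactly $i$, then it proves the claim for $i+1$. Otherwise, choose such a configuration $c(g,H)$ in each.

Cut the input in two at the boundary between $X$ and $Y$. All nodes $g$ are on one side of the cut, and all groups $H$ are on the other.

Suppose that for at least half of the pairs $(g,H)$, the head of $c(g,H)$ is on the side of $g$. Then some fixed $g$ has at least $m/2$ such groups $H$. The only marks on the side of $H$ are the two brackets of $H$ and some of the fixed bottom pebbles. By the choice of $m$, two of these groups $H\ne H'$ give this marked side the same value in the monoid. Replacing one marked side by the other shows that $c(g,H)\in I(g,H')$. This contradicts disjointness.

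In the remaining case, the head is on the side of $H$ for at least half of the pairs. The symmetric argument gives $c(g,H)\in I(g',H)$ for some $g\neq g'$, which is again a contradiction. ∎

For $i=h$, the claim yields a job whose time has height at least $h$. By (T3), we have $h\le k-4$. This proves Lemma 4.3. ∎

*Proof of Corollary 2.2, item 3.* Suppose that there is a computable bound. Given $M$, construct the $\ell$-pebble transducer above, and list the finitely many $k$-pebble transducers within the bound.

For each, check whether it is total and, if so, whether the number and formulas computed in the Timetable Lemma define a timetable. By (F2), both conditions are expressed by the validity of MSO sentences on strings, and so they are decidable.

If $M$ accepts, then some listed transducer computes $f$ and passes the check. If $M$ rejects, then none passes, by Lemma 4.3. This contradicts recursive inseparability. ∎

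## A Proof of the Timetable Lemma

Fix the system and a $k$-pebble transducer. The definitions of $N$ and $\mathrm{time}$ below are effective for every transducer. To verify their properties, we assume that the transducer computes the function of the system.

### A.1 Counting configurations

For a configuration $c$ of the run, let $t(c)$ be the number of configurations $d\le c$ that output $\#$. By (F2), the following properties are MSO definable.

1. The configuration $d$ outputs $\#$, and $d\le c$.
2. The configuration $d$ outputs $\gamma$, and $t(d)=t(c)$. There is one such property for each $\gamma\in\Sigma$.
3. The configuration $c$ belongs to the run.
4. The configuration $c$ is the last one in the run.
5. The configuration $d$ is the last one before $c$ that has smaller height than $c$.

The equality in property 2 says that no $\#$ is output after the earlier configuration, up to and including the later one. For fixed $c$, the number of configurations $d$ with property 1 is $t(c)$. The number with property 2 is $R_\gamma(t(c))$.

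Represent configurations by marks on the input. Choose a homomorphism to a finite monoid that recognizes all these properties, and choose $L\ge1$ so that the unmarked string $\bullet^L$ has an idempotent image.

A *site* is an interval of $(2k+1)L$ letters $\bullet$, divided into $2k+1$ *cells* of length $L$. A configuration *avoids* a site if it has no pebble there. It *splits* the site if some cell with a pebble has, within the site, an empty cell somewhere to its left and an empty cell somewhere to its right. Let

$$N=(k+1)(2k+1)L+1.$$

A block of length at least $N$ contains $k+1$ disjoint sites, so every configuration avoids one of them. From now on, all blocks have length at least $N$.

Suppose that we choose some blocks, and one site in each. To *pump* them is to add $z_p\ge0$ cells to the site in each chosen block $p$. A configuration that avoids the chosen sites is identified with the corresponding configuration on the pumped input. By idempotence, pumping preserves properties 1–5 for such configurations.

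**Claim A.1.** *Let $c$ be a configuration of the run that avoids the chosen sites, and consider property 1 or property 2. On the pumped input, the number of configurations $d$ with this property is a polynomial in the variables $z_p$, with nonnegative rational coefficients. For $p\ne q$, the coefficient of $z_pz_q$ is positive if and only if, on the original input, some $d$ with the property splits the sites in both $p$ and $q$.*

*Proof.* Let $d$ be any state together with a stack of at most $k$ pebbles on a pumped input. Its *pattern* is obtained by marking $c$ and $d$, and contracting every maximal sequence of empty cells inside a pumped site to one cell. We remember the boundaries of the sites. By idempotence, the pattern determines whether the property holds.

Suppose that in block $p$ the site of a pattern has $a_p$ occupied cells and $b_p$ empty cells. Then $a_p\le k$ and $1\le b_p\le a_p+1$. To recover $d$, we distribute $2k+1+z_p-a_p$ empty cells into $b_p$ nonempty sequences. The number of $d$ with this pattern is therefore

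$$\prod_p\binom{z_p+2k-a_p}{b_p-1}.$$

Since $2k-a_p\ge b_p-1$, the factor for $p$ is a polynomial in $z_p$ of degree $b_p-1$ whose coefficients, including the constant term, are all positive. In particular, the same finite set of patterns occurs for all values of the variables, including zero.

The product contains the monomial $z_pz_q$ exactly when $b_p,b_q\ge2$, that is, when both sites are split. Summing over the patterns that have the property proves the claim. ∎

Recall that $t(c)\le P$, where $P$ is the sum of $n_pn_q$ over all jobs $pq$. The coefficients of $t(c)$ are nonnegative, so we can compare the two polynomials by letting any subset of the variables grow while fixing the others. This gives

$$t(c)=\sum_{pq}\lambda_{pq}\,z_pz_q+\text{terms of degree at most one},\tag{$*$}$$

where the sum is over pairs of distinct chosen blocks, and $\lambda_{pq}=0$ unless $pq$ is a job.

### A.2 The timetable

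Say that a configuration $c$ of the run *witnesses* a job $pq$ if there are sites in $p$ and $q$ such that:

- $c$ avoids both sites;
- some configuration $d\le c$ outputs $\#$ and splits both sites.

By Claim A.1, the second condition is equivalent to $\lambda_{pq}>0$ in $(*)$, whichever other sites avoided by $c$ are pumped along with these two. Define $\mathrm{time}(e)$ to be the first configuration that witnesses $e$. This is MSO definable.

**Every job has a time.** Let $c$ be the last configuration, and let $pq$ be a job. Pump sites in $p$ and $q$ that are avoided by $c$. The configuration remains last, so $t(c)=P$ on all pumped inputs. Hence $\lambda_{pq}=L^2>0$, and $c$ witnesses $pq$.

**Proof of (T1).** Consider a rule $(p,q,r)$, and let $\gamma$ be the label of $r$. Let $c=\mathrm{time}(pq)$. Pump the two sites through which $c$ witnesses $pq$, together with a site in $r$ that is avoided by $c$. Then $\lambda_{pq}>0$.

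We compute the coefficient of $z_pz_qz_r$ in

$$R_\gamma(t(c))=A_\gamma+6B_\gamma\,t(c).$$

The term $A_\gamma$ contributes nothing, because $\alpha_\gamma$ vanishes on triples that have one position in each of $p,q,r$. The label condition on rules gives

$$B_\gamma=L(z_p+z_q-z_r)+\text{constant}.$$

By $(*)$, the coefficient is

$$6L\,(\lambda_{qr}+\lambda_{pr}-\lambda_{pq}).$$

Claim A.1, applied to property 2, says that it is nonnegative. Therefore $\lambda_{pr}$ or $\lambda_{qr}$ is positive. The corresponding pair is a job witnessed by $c$, so its time is at most $c$.

**Proof of (T2).** Let $c=\mathrm{time}(pq)$, with two sites and a configuration $d$ as in the definition of witnessing. Since $c$ avoids the sites and $d$ does not, we have $d<c$. Thus $c$ has an immediate predecessor $c^-$, and $d\le c^-$.

The configuration $c^-$ does not witness $pq$, so it has a pebble in one of the two sites. This pebble must be its head, because all its other pebbles are still present in $c$. Consequently, every job with time $c$ contains the block in which the head of $c^-$ lies.

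**Proof of (T3).** Let $c=\mathrm{time}(pq)$ have height $j$. Pump the two witnessing sites with $z_p=z_q=z$. The input has length $\Theta(z)$, and $t(c)=\Theta(z^2)$.

If $j=1$, let $J$ be the part of the run up to and including $c$.

If $j\ge2$, let $c_0$ be the last configuration before $c$ of smaller height, and let $J$ consist of the configurations $d$ with $c_0<d\le c$. The stack of $c_0$ consists of the bottom $j-1$ pebbles of $c$. Hence $c_0$ avoids both sites, and by property 5 it keeps its role after pumping. It does not witness $pq$, so $(*)$ gives $t(c_0)=O(z)$.

In both cases, the configurations in $J$ output $\Omega(z^2)$ letters $\#$, and thus $\Omega(z^2)$ complete segments. Each segment has length $\Omega(z^3)$, by Lemma 3.2. So $J$ contains $\Omega(z^5)$ configurations.

These configurations are distinct and share their bottom $j-1$ pebbles, so there are only $O(z^{k-j+1})$ of them. It follows that $k-j+1\ge5$, that is, $j\le k-4$. This completes the proof of the Timetable Lemma. ∎
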